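# Online Multicolor Discrepancy: A Short Proof of the Optimal Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Vectors $v_1,\dots,v_T\in\mathbb R^d$ of Euclidean norm at most one arrive in sequence, and each must receive one of $n$ colors on arrival. Halpern, Psomas, Verma and Xie (2025) proved that, against an oblivious adversary, the sums of the color classes can be kept within $O(\sqrt{\log T})$ of each other in $\ell_\infty$, with high probability.

In this paper, we give a short, self-contained proof of their theorem. Each vector is assigned a number with $\lceil\log_2T\rceil$ binary digits, and its color is that number modulo $n$. Every digit is chosen by an ordinary two-color balancer, and a Pythagorean identity shows that the errors of the balancers do not accumulate. As the balancer we use the three Gaussian walks of Aden-Ali (2026), whose coupling lemma we replace by a table with four entries. The resulting bound depends on neither $n$ nor $d$, and the algorithm uses $O(d\log T)$ operations per vector.

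## 1 Introduction

Suppose that $T$ indivisible items arrive one by one, and each must be handed at once to one of $n$ agents. An item can be viewed as the vector of the agents' values for it. If all bundles have nearly the same vector sum, then nobody envies anybody by much. Envy minimization thus reduces to *online multicolor discrepancy*, the problem of splitting a stream of vectors into $n$ classes whose sums stay close. The case $n=2$ is *online vector balancing* (Spencer, 1977).

Against an oblivious adversary, Alweiss, Liu and Sawhney (2021) obtained discrepancy $O(\log T)$ for any number of colors. Kulkarni, Reis and Rothvoss (2024) showed that the optimal bound for two colors is $\Theta(\sqrt{\log T})$. The main theorem of Halpern et al. (2025, Theorem 5) extends the upper bound to every $n$.

The difficulty in that extension comes from uneven splits. The usual reduction places the colors at the leaves of a binary tree. Unless $n$ is a power of two, some nodes must divide their vectors in unequal proportions, so a *weighted* balancer is needed. Halpern et al. build one from a Banaszczyk-type theorem for trees, bit-by-bit rounding, a convex body that encodes subgaussianity, and a net over the adversary's moves. Aden-Ali (2026) has since found an elementary two-color algorithm, but it makes only even splits.

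### 1.1 Our results

In Theorem 2 we reprove the theorem of Halpern et al. with the explicit bound $1+6\sqrt{\ln(3T^5/\delta)}$, which holds at all times with probability at least $1-\delta$, for every $n$ and $d$. The proof uses only elementary facts about Gaussians. Table 1 compares it with the original proof and with the shortest alternative that we can assemble from the literature.

| | Two colors | From two colors to $n$ |
|---|---|---|
| Halpern et al. | Banaszczyk-type theorem for trees | Bit-by-bit rounding, subgaussian convex body, net, weighted tree |
| Aden-Ali with known reductions | Three walks, coupled by solving linear inequalities | Bit-by-bit rounding, weighted tree |
| This paper | Three walks, coupled by a four-entry table (Lemma 1) | Even splits and reduction modulo $n$ (Lemma 2) |

*Table 1: Routes to the $O(\sqrt{\log T})$ bound.*

The bound on envy follows at once (Corollary 1). For completeness, we also give a short proof of the matching lower bound (Theorem 3), which the main proof does not use. We do not revisit the results of Halpern et al. on i.i.d. inputs.

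### 1.2 Technical overview

Aden-Ali keeps the signed sum equal to the sum of three Metropolis walks, each of which remains a standard Gaussian. The main work is to couple their steps, which lie in $\{-v,0,v\}$, so that they total $\pm v$. His coupling takes six real probabilities, solves a system of inequalities for three auxiliary parameters, and then chooses between two sampling schemes. We instead perform the Metropolis acceptance tests *before* coupling. Each walk is then described by a nonempty set of permitted directions, and one random index and one coin suffice.

For $n$ colors, we avoid uneven splits altogether. A uniformly random $L$-digit binary number is almost uniform modulo $n$, and its residue can be computed digit by digit through the moves $c\mapsto2c$ and $c\mapsto2c+1$. We let a separate balancer choose the move for each digit position and each current residue. The difference between two color classes is then a negligible bias plus a linear combination of the balancers' signed sums. The squares of the coefficients add up to at most $2$, however large $L$ and $n$ are.

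### 1.3 Related work

**Online vector balancing.** Walks that preserve a Gaussian were brought to this problem by Liu, Sah and Sawhney (2022). The use of three coupled Metropolis walks, their transition probabilities, and the guarantee in Theorem 1 are due to Aden-Ali (2026). Our contribution to that part is the coupling. Lei (2026) gives a different, nonconstructive way to keep signed sums subgaussian in online carpooling, based on convex order and a separation argument.

**Multicolor discrepancy.** The weighted tree appears in Alweiss et al. (2021) and Bansal et al. (2021), and bit-by-bit rounding goes back to Lovász, Spencer and Vesztergombi (1986). Lemma 2 replaces both.

**Load balancing.** Our algorithm is a vector analogue of a balancing network (Aspnes, Herlihy and Shavit, 1994), wired as a generalized de Bruijn graph. Two ideas in its analysis come from the balancing of identical tokens. Rabani, Sinclair and Wanka (1998) express the deviation from ideal averaging as a weighted sum of local errors, and Sauerwald and Sun (2012) bound the squared weights by telescoping. We know of no earlier use of such a network for multicolor discrepancy.

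## 2 Preliminaries

Let $\mathcal B_2^d$ be the Euclidean unit ball, and let $\varphi$ be the density of the standard Gaussian $\mathcal N(0,I_d)$. We use the tail bound $\Pr[Z>\lambda]\le e^{-\lambda^2/(2\sigma^2)}$, valid for $\lambda\ge0$ and any centered real Gaussian $Z$ of variance at most $\sigma^2$.

**Online multicolor discrepancy.** We identify the $n\ge2$ colors with the residues modulo $n$. Let $S_i^t$ be the set of indices $s\le t$ for which $v_s$ received color $i$, and put
$$\Delta_{i,j}^t=\sum_{s\in S_i^t}v_s-\sum_{s\in S_j^t}v_s .$$
The goal is to minimize $\max_{t,i,j}\|\Delta^t_{i,j}\|_\infty$.

**Online envy minimization.** Agent $i\in[n]$ has value $v_{i,t}\in[0,1]$ for item $t$, and values are additive. We write $\mathsf{Envy}^t_{i,j}$ for agent $i$'s value for the bundle of $j$ minus her value for her own bundle, after $t$ items. Let $\mathsf{Envy}^t=\max_{i,j}\mathsf{Envy}^t_{i,j}$.

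**Adversary model.** As in Halpern et al., the algorithm knows $n$, $d$ and $T$. An oblivious adversary knows the algorithm and fixes the whole input in advance. All probabilities are over the algorithm's random choices.

## 3 Guarantees against an oblivious adversary

In this section, we construct the two-color balancer (Section 3.1), prove the main theorem (Section 3.2), and apply it to envy (Section 3.3).

### 3.1 Balancing with two colors

We start with the coupling.

**Lemma 1.** *Let $P_1,P_2,P_3$ be nonempty subsets of $\{-1,1\}$. There is a random vector $\eta\in\{-1,0,1\}^3$ such that $\eta_1+\eta_2+\eta_3\in\{-1,1\}$ always, and*
$$\Pr[\eta_m=a]=\tfrac13\,\mathbb 1[a\in P_m]\qquad\text{for all } m\in\{1,2,3\},\ a\in\{-1,1\}.$$

*Proof.* Fix $a_m\in P_m$, for $m=1,2,3$, so that $|a_1+a_2+a_3|$ is as large as possible. Pick $r\in\{1,2,3\}$ uniformly, and let $p<q$ be the other two indices. Toss a fair coin, and read $(\eta_p,\eta_q,\eta_r)$ from the table:

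| | heads | tails |
|---|---|---|
| $-a_r\notin P_r$ | $(a_p,\,0,\,0)$ | $(0,\,a_q,\,0)$ |
| $-a_r\in P_r$ | $(a_p,\,a_q,\,-a_r)$ | $(0,\,0,\,-a_r)$ |

Every entry has an odd sum. A sum of $\pm3$ would require $a_p=a_q=-a_r\in P_r$. In that case, replacing $a_r$ by $-a_r$ would raise $|a_1+a_2+a_3|$ from $1$ to $3$, contrary to our choice.

Now fix $m$. With probability $2/3$ we have $r\ne m$, and then $\eta_m$ is equally likely to be $a_m$ or $0$. With probability $1/3$ we have $r=m$, and then $\eta_m$ is $-a_m$ if $-a_m\in P_m$, and $0$ otherwise. These are the required probabilities. ∎

> **Algorithm 1: Balancer**
>
> Draw independent standard Gaussians $G_1,G_2,G_3\in\mathbb R^d$, and set
> $$(X_1,X_2,X_3)=\tfrac1{\sqrt2}\,(G_1-G_2,\ G_2-G_3,\ G_3-G_1).$$
> When a vector $v\in\mathcal B_2^d$ arrives:
>
> 1. For each $m$, draw a fresh uniform $U_m\in[0,1]$, and define $P_m\subseteq\{-1,1\}$ by
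> $$1\in P_m\iff U_m\le\frac{\varphi(X_m+v)}{\varphi(X_m)},\qquad -1\in P_m\iff 1-U_m\le\frac{\varphi(X_m-v)}{\varphi(X_m)}.$$
> 2. Sample $\eta$ as in Lemma 1, and replace each $X_m$ by $X_m+\eta_mv$.
> 3. Give $v$ the sign $\chi=\eta_1+\eta_2+\eta_3$.

The two ratios in step 1 have product $e^{-\|v\|_2^2}\ge1/e$, whereas $U_m(1-U_m)\le1/4$. So the two tests cannot both fail, and Lemma 1 applies.

**Theorem 1** (after Aden-Ali, 2026). *After Algorithm 1 has processed any fixed sequence $v_1,\dots,v_t\in\mathcal B_2^d$, where $t\ge0$, we have $\sum_{s\le t}\chi_sv_s=X_1+X_2+X_3$, and each $X_m$ is a standard Gaussian.*

*Proof.* Both claims hold for $t=0$. Each step adds $\chi v$ to $X_1+X_2+X_3$, which gives the first claim.

For the second, condition on all three positions before a step, and let $x$ be the value of $X_m$. By Lemma 1, for each $a\in\{-1,1\}$, this walk takes the step $av$ with probability
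$$\tfrac13\Pr[a\in P_m]=\tfrac13\min\{1,\ \varphi(x+av)/\varphi(x)\}.$$
This does not depend on the other two positions. If $X_m$ has density $\varphi$, the density of mass moving from $x$ to $x+av$ is therefore $\frac13\min\{\varphi(x),\varphi(x+av)\}$. The same amount moves from $x+av$ to $x$, so the density remains $\varphi$. ∎

### 3.2 The optimal bound for multicolor discrepancy

We next connect copies of the balancer into a network.

> **Algorithm 2: Coloring modulo $n$**
>
> Let $L=\lceil\log_2T\rceil$. Place a copy of Algorithm 1, with its own independent randomness, at each node $(\ell,c)$ with $0\le\ell<L$ and $c\in\mathbb Z_n$.
>
> 1. Each arriving vector enters at node $(0,0)$.
> 2. Node $(\ell,c)$ signs each vector it receives. It forwards the vector to $(\ell+1,2c)$ if the sign is $1$, and to $(\ell+1,2c+1)$ if the sign is $-1$.
> 3. A vector that reaches $(L,c)$ receives color $c$.

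A vector visits $L$ balancers, each of which can be initialized on its first visit. This takes $O(d\log T)$ operations, counting real arithmetic, exponentials and scalar random samples at unit cost.

Let $D^t_{\ell,c}$ be the signed sum of the vectors that node $(\ell,c)$ has processed by time $t$. The next lemma is deterministic.

**Lemma 2.** *For any colors $i\ne j$, there are real numbers $\beta$ and $w_\ell(c)$, with $|\beta|\le1/T$ and $\sum_{\ell,c}w_\ell(c)^2\le2$, such that for every input, every choice of signs and every $t$,*
$$\Delta^t_{i,j}=\beta\sum_{s\le t}v_s+\sum_{\ell,c}w_\ell(c)\,D^t_{\ell,c}.\tag{1}$$

*Proof.* Let $h_L(c)=\mathbb 1[c=i]-\mathbb 1[c=j]$. For $\ell=L-1,\dots,0$, define
$$h_\ell(c)=\frac{h_{\ell+1}(2c)+h_{\ell+1}(2c+1)}2,\qquad w_\ell(c)=\frac{h_{\ell+1}(2c)-h_{\ell+1}(2c+1)}2,$$
and set $\beta=h_0(0)$.

When a vector leaves $(\ell,c)$ with sign $\chi$, the value of $h$ at its location changes by $\chi\,w_\ell(c)$. So if $v_s$ visits the nodes $(\ell,c_\ell)$ and receives the signs $\chi_\ell$ there, then
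$$h_L(\text{color of }v_s)=\beta+\sum_{\ell<L}\chi_\ell\,w_\ell(c_\ell).$$
Multiplying by $v_s$ and summing over $s\le t$ gives (1).

Unrolling the recursion shows that $\beta$ is the average of $h_L$ over the integers $0,1,\dots,2^L-1$, read modulo $n$. The numbers of times that the residues $i$ and $j$ occur in this range differ by at most one. Hence $|\beta|\le2^{-L}\le1/T$.

Finally,
$$h_\ell(c)^2+w_\ell(c)^2=\tfrac12\left(h_{\ell+1}(2c)^2+h_{\ell+1}(2c+1)^2\right).$$
As $c$ runs over $0,\dots,n-1$, the numbers $2c$ and $2c+1$ run over $0,\dots,2n-1$, and so cover each residue exactly twice. Summing over $c$ gives $\|w_\ell\|_2^2=\|h_{\ell+1}\|_2^2-\|h_\ell\|_2^2$. Summing over $\ell$ gives $\sum_\ell\|w_\ell\|_2^2\le\|h_L\|_2^2=2$. ∎

We can now prove the main theorem.

**Theorem 2.** *For all $n$, $d$ and $T$, there is an online algorithm with the following guarantee. For any $v_1,\dots,v_T\in\mathcal B_2^d$ chosen by an oblivious adversary and any $\delta\in(0,1/2]$, with probability at least $1-\delta$,*
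$$\max_{t\in[T]}\ \max_{i,j}\ \|\Delta_{i,j}^t\|_\infty\ \le\ 1+6\sqrt{\ln(3T^5/\delta)}\ \le\ 15\left(\sqrt{\ln T}+\sqrt{\ln(1/\delta)}\right).$$

*Proof.* If $n\ge T$, give each vector its own color, so that the discrepancy is at most $2$. Otherwise, run Algorithm 2.

**Each difference is nearly a sum of three Gaussians.** Fix $t$ and colors $i\ne j$. Let $X_m^{\ell,c}$ be the position at time $t$ of the $m$-th walk of node $(\ell,c)$. By Lemma 2 and Theorem 1,
$$\Delta_{i,j}^t=\beta\sum_{s\le t}v_s+Z_1+Z_2+Z_3,\qquad\text{where } Z_m=\sum_{\ell,c}w_\ell(c)\,X^{\ell,c}_m.\tag{2}$$
The first term has norm at most $1$.

List the nodes in order of increasing $\ell$, and condition on all the randomness of the nodes listed before $(\ell,c)$. Since the input is fixed, this determines the walks of those nodes. It also determines the sequence of vectors that reach $(\ell,c)$ by time $t$. By Theorem 1, $X^{\ell,c}_m$ is a standard Gaussian under this conditioning.

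Thus, for each fixed $m$, the vectors $X_m^{\ell,c}$ are *independent* standard Gaussians. Every coordinate of $Z_m$ is therefore a centered Gaussian of variance $\sum_{\ell,c}w_\ell(c)^2\le2$.

**The union bound.** Call a coordinate $k$ *heavy* if $\sum_{s\le T}v_s(k)^2>1/T$. This depends only on the input. Since $\sum_s\|v_s\|_2^2\le T$, at most $T^2$ coordinates are heavy. In any other coordinate, Cauchy–Schwarz gives $|\Delta^t_{i,j}(k)|\le\sum_s|v_s(k)|\le1$.

Let $\lambda=2\sqrt{\ln(3T^5/\delta)}$. Since $n<T$, there are at most $3T^5$ choices of a time $t$, an ordered pair $i\ne j$, a heavy coordinate $k$ and an index $m$. For each choice,
$$\Pr[Z_m(k)>\lambda]\le e^{-\lambda^2/4}=\frac{\delta}{3T^5}.$$
With probability at least $1-\delta$, none of these events occurs. Then, by (2), every coordinate of every $\Delta^t_{i,j}$ is at most $1+3\lambda$. Because $\Delta^t_{j,i}=-\Delta^t_{i,j}$, the same bound holds in absolute value. This proves the first inequality.

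The second follows from subadditivity of the square root, since $6\sqrt5\le15$ and $1+6\sqrt{\ln3}\le9\sqrt{\ln2}\le9\sqrt{\ln(1/\delta)}$. ∎

### 3.3 The optimal bound for envy

Apply Theorem 2 to the vectors $(v_{1,t},\dots,v_{n,t})/\sqrt n\in\mathcal B_2^n$, with one color per agent. Then $\mathsf{Envy}^t_{i,j}=\sqrt n\,\Delta^t_{j,i}(i)$, which gives the following.

**Corollary 1.** *There is an online algorithm that, against an oblivious adversary and for any $\delta\in(0,1/2]$, achieves $\max_t\mathsf{Envy}^t\le15\sqrt n\,\big(\sqrt{\ln T}+\sqrt{\ln(1/\delta)}\big)$ with probability at least $1-\delta$.*

Halpern et al. (2025, Theorem 7) complement this with a lower bound of $\Omega_n((\log T)^{r/2})$ for every $r<1$. They guess the algorithm's responses to an adaptive adversary of Benadè et al. (2024), whose values depend on the difference between the sizes of two bundles. We follow the same plan with values that are linear in this difference, which gives $r=1$.

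**Theorem 3.** *Let $R$ be a positive integer with $M:=2nR^2\le T$. For every online algorithm, there is a fixed sequence of $T$ items on which $\mathsf{Envy}^T\ge R/4$ with probability at least $3^{-M}$.*

For fixed $n$ and $c>0$, and large $T$, take $R=\lfloor\sqrt{c\ln T/(2n\ln3)}\rfloor$. The theorem then gives envy $\Omega(\sqrt{\log T})$ with probability at least $T^{-c}$.

*Proof.* We first describe an adaptive adversary. Let $A_i$ be the current bundle of agent $i$, and put $u=|A_2|-|A_1|$ and $k=|A_1|+|A_2|$. The next item is worth $\frac12-\frac u{2R}$ to agent 1, $\frac12+\frac u{2R}$ to agent 2, and nothing to the others. The adversary stops as soon as $|u|=R$, or $k=R^2$, or $M$ items have arrived. All later items are worthless, so it suffices to bound the envy at the moment of stopping.

Write $x=\mathsf{Envy}_{1,2}$ and $y=\mathsf{Envy}_{2,1}$. Giving an item to agent 1 or 2 changes $u$ by some $\sigma\in\{-1,1\}$. It changes $x$ by $\sigma(\frac12-\frac u{2R})$ and $y$ by $-\sigma(\frac12+\frac u{2R})$. By induction, $x-y=u$ and $x+y=(k-u^2)/(2R)$. Since $|u|\le R$,
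$$2\max\{x,y\}=|u|+\frac{k-u^2}{2R}\ge\frac{|u|}2+\frac k{2R}.$$
So the envy is at least $R/4$ if $|u|=R$ or $k=R^2$.

Otherwise, $k<R^2$ after $M$ items, and some agent $j\ge3$ holds at least $2R^2$ of them. The values of agents 1 and 2 for each item add up to one, so $\mathsf{Envy}_{1,j}+\mathsf{Envy}_{2,j}\ge2R^2-k\ge R^2$. Again the envy is at least $R/4$.

This adversary observes only whether each item goes to agent 1, to agent 2, or elsewhere. It therefore produces one of at most $3^M$ sequences. For every outcome of the algorithm's randomness, one of these sequences forces envy at least $R/4$. By averaging, some fixed sequence does so with probability at least $3^{-M}$. ∎

## References

- I. Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388, 2026.
- R. Alweiss, Y. P. Liu, and M. Sawhney. Discrepancy minimization via a self-balancing walk. In *STOC*, 2021.
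- J. Aspnes, M. Herlihy, and N. Shavit. Counting networks. *Journal of the ACM*, 41(5), 1994.
- N. Bansal, H. Jiang, R. Meka, S. Singla, and M. Sinha. Online discrepancy minimization for stochastic arrivals. In *SODA*, 2021.
- G. Benadè, A. M. Kazachkov, A. D. Procaccia, A. Psomas, and D. Zeng. Fair and efficient online allocations. *Operations Research*, 72(4), 2024.
- D. Halpern, A. Psomas, P. Verma, and D. Xie. Online envy minimization and multicolor discrepancy: Equivalences and separations. arXiv:2502.14624, 2025.
- J. Kulkarni, V. Reis, and T. Rothvoss. Optimal online discrepancy minimization. In *STOC*, 2024.
- Y. Lei. Online carpooling against an oblivious adversary. arXiv:2611.00388, 2026.
- Y. P. Liu, A. Sah, and M. Sawhney. A Gaussian fixed point random walk. In *ITCS*, 2022.
- L. Lovász, J. Spencer, and K. Vesztergombi. Discrepancy of set-systems and matrices. *European Journal of Combinatorics*, 7(2), 1986.
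- Y. Rabani, A. Sinclair, and R. Wanka. Local divergence of Markov chains and the analysis of iterative load-balancing schemes. In *FOCS*, 1998.
- T. Sauerwald and H. Sun. Tight bounds for randomized load balancing on arbitrary network topologies. In *FOCS*, 2012.
- J. Spencer. Balancing games. *Journal of Combinatorial Theory, Series B*, 23(1), 1977.
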